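\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\T}{\mathbf T}
\newcommand{\Ep}{\mathcal E}
\newcommand{\Er}{\mathcal E(\R)}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newenvironment{pf}{\noindent{\it Proof. }}{\hfill$\Box$\medskip}

\title{Minimizing periodic traveling waves for nonlinear Schr\"odinger
equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mari\c s and Mur on
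minimizers of the energy at fixed momentum for nonlinear Schr\"odinger
equations on a cylinder, with nonzero conditions at infinity. A single cutting
argument gives compactness on the line and on the cylinder, and vanishing
sequences need no separate study. Minimizers are one-dimensional below a
critical period and two-dimensional above it. An example shows that both kinds
may occur at the critical period itself.
\end{abstract}

\section{Introduction}

This article concerns the equation
\begin{equation}\label{nls}
i\Phi_t+\Delta\Phi+F(|\Phi|^2)\Phi=0\qquad\mbox{in }\R^2\times\R,
\end{equation}
with $|\Phi|\to1$ as $x\to\pm\infty$. Let $\T=\R/\Z$ and $\Om=\R\times\T$.
A traveling wave of speed $c$ and transverse period $1/\la$ has the form
$\Phi=\psi(x+ct,\la y)$, where $\psi:\Om\to\C$ solves
$$
ic\psi_x+\psi_{xx}+\la^2\psi_{yy}+F(|\psi|^2)\psi=0 .
$$
This is the Euler--Lagrange equation for the minimization, at fixed momentum,
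of the energy
$$
E_\la(\psi)=\int_\Om|\psi_x|^2+\la^2|\psi_y|^2+V(|\psi|^2)\,dx\,dy,
\qquad V(s)=\int_s^1F(\tau)\,d\tau .
$$

\medskip
{\bf Assumptions. } We keep the hypotheses of Mari\c s and Mur \cite{MM},
together with their labels and their normalization.

\smallskip
{\bf (A1)} $F\in C([0,\infty))$ is $C^1$ near $1$, with $F(1)=0$ and $F'(1)=-1$.

\smallskip
{\bf (A2)} $|F(s)|\le C(1+s^{p_0})$ on $[0,\infty)$ for some $C>0$ and
$p_0\in(1,\infty)$.

\smallskip
{\bf (B2)} $V(s)>0$ for $s\ne1$, and for some $\gamma>0$ one has
$V(s)\ge s^\gamma$ for all large $s$.

\smallskip
The energy space is
$$
\Ep=\{\psi\in H^1_{loc}(\Om,\C)\mid\nabla\psi\in L^2(\Om),\
V(|\psi|^2)\in L^1(\Om)\},
$$
and $\Er$ is the set of its elements that do not depend on $y$. It is convenient
to regard the one-dimensional problem as the case $\la=\infty$. We therefore put
$\Ep_\la=\Ep$ for $0<\la<\infty$, and
$$
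\Ep_\infty=\Er,\qquad E_\infty(\psi)=\int_\R|\psi'|^2+V(|\psi|^2)\,dx .
$$

\medskip
{\bf Momentum. } The momentum $Q(\psi)$ is a renormalization of
$\int_\Om\langle i\psi_x,\psi\rangle$ and takes its values in $\R/2\pi\Z$.
Its definition, which is that of \cite{MM}, is given in Section 3.
For $\la\in(0,\infty]$ and $p\in\R$ let
$$
e_\la(p)=\inf\{E_\la(\psi)\mid\psi\in\Ep_\la,\ Q(\psi)=p\bmod2\pi\}.
$$
In \cite{MM} the functions $e_\la$ and $e_\infty$ are called $E_{\la,\min}$ and
$E^1_{\min}$.

\medskip
{\bf Brief description of the results. } A {\it minimizing sequence} for
$e_\la(p)$ is a sequence $(\psi_n)\subset\Ep_\la$ with $Q(\psi_n)\to p$ in
$\R/2\pi\Z$ and $E_\la(\psi_n)\to e_\la(p)$. We call the problem $e_\la(p)$
{\it compact} if every minimizing sequence has a subsequence which, after
translations in $x$, converges to a minimizer $\psi$ in the following sense:
\begin{equation}\label{conv}
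\begin{array}{ll}
\psi_n\to\psi\mbox{ in }H^1_{loc}(\Om), &
\nabla\psi_n\to\nabla\psi\mbox{ in }L^2(\Om),\\[3pt]
V(|\psi_n|^2)\to V(|\psi|^2)\mbox{ in }L^1(\Om), &
|\psi_n|-|\psi|\to0\mbox{ in }L^r(\Om),\ 2\le r<\infty .
\end{array}
\end{equation}
For $\la=\infty$ this implies locally uniform convergence, so (\ref{conv})
contains all the convergences in Theorems 5.2 and 6.6 of \cite{MM}.
``Twice differentiable at $p$'' means having a second-order Taylor expansion at
$p$. This is the sense in which concave functions are twice differentiable almost
everywhere, as in \cite[Remark 6.2]{MM}.

\begin{Theorem}\label{main}
Suppose that {\bf (A1)}, {\bf (A2)} and {\bf (B2)} hold.

\smallskip
i) The function $e_\infty$ is nonnegative, even, $2\pi$-periodic and concave on
$[0,2\pi]$. It satisfies $e_\infty(p)\le\sqrt2|p|$ and $e_\infty'(0^+)=\sqrt2$.
If $F$ is $C^2$ near $1$ and $F''(1)\ne3$, then $e_\infty(p)<\sqrt2|p|$ for
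every $p\ne0$. The problem $e_\infty(p)$ is compact whenever $p\in(0,\pi]$ and
$e_\infty(p)<\sqrt2p$.

\smallskip
ii) For $0<\la<\infty$, the function $e_\la$ is nonnegative, even,
$2\pi$-periodic and concave on $[0,2\pi]$. It satisfies
$e_\la(p)\le e_\infty(p)\le\sqrt2|p|$ and $e_\la'(0^+)=\sqrt2$.

\smallskip
iii) Let $e_\infty$ be twice differentiable at $p\in(0,\pi)$, with
$e_\infty(p)<\sqrt2p$. There is $\la_s\in(0,\infty)$ such that
$\la\mapsto e_\la(p)$ is strictly increasing on $(0,\la_s]$ and equal to
$e_\infty(p)$ on $[\la_s,\infty)$. For $\la<\la_s$ every minimizer depends on
both $x$ and $y$. For $\la\ge\la_s$ the one-dimensional minimizers are
minimizers for $e_\la(p)$, and for $\la>\la_s$ there are no others.

\smallskip
iv) The problem $e_\la(p)$ is compact whenever $0<\la<\infty$, $p\in(0,\pi]$
and $e_\la(p)<\sqrt2p$.
\end{Theorem}

This is Theorem 1.1 of \cite{MM}, with two differences. First, the condition
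$F''(1)<\frac94$ is relaxed to $F''(1)\neq3$. Second, the last sentence of
\cite[Theorem 1.1 (iii)]{MM} says that minimizers depend only on $x$ when
$\la\ge\la_s$. At $\la=\la_s$, what is proved there is the equality of the two
infima, hence the existence of one-dimensional minimizers, and we prove this too.
The stronger reading, that {\it all} minimizers are one-dimensional at
$\la=\la_s$, is false in general. Example \ref{example} gives a counterexample
with smooth $F$.

\medskip
{\bf Some related results in the literature. } For the Gross--Pitaevskii
nonlinearity $F(s)=1-s$ the theorem is due to de Laire, Gravejat and Smets
\cite{dLGS1,dLGS2}, who point out in \cite{dLGS1} that their argument does not
exclude two-dimensional minimizers at the threshold. Waves bifurcating from the
planar solitons of that equation are constructed in \cite{GP}. A similar
threshold for ground states on product spaces was found in \cite{TTV}.
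The proofs in \cite{dLGS2,MM} follow the concentration-compactness scheme of
Lions \cite{Lions}. The present proof is shorter for three reasons.

\smallskip
$\bullet$ {\it Vanishing is not studied.} Earlier proofs need a sharp bound on
the momentum of two-dimensional maps with small local energy. In \cite{MM} it
comes from the elliptic regularization of \cite{M,CM}, and in \cite{dLGS2} from
expansions around the transverse mean. We obtain $e_\la'(0^+)=\sqrt2$ from the
one-dimensional case by slicing. After that, a sequence which is not tight can be
cut in two at no cost, whether or not it vanishes, and strict subadditivity
forbids this.

\smallskip
$\bullet$ {\it One local estimate carries the functional setting.}
Lemma \ref{decomp} replaces the comparison with the Ginzburg--Landau energy and
the approximation lemmas. It also gives the convergence of the momentum, on the
line and on the cylinder at once. No analysis of the traveling wave ODE is needed.

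\smallskip
$\bullet$ {\it Concavity comes from averaging over a sliding arc.} This replaces
the dyadic argument of \cite{dLGS2} and the repeated reflections of \cite{MM}.

\smallskip
Several ingredients are borrowed, and are proved again here. The representation
$\psi=e^{i\ph}+w$ goes back to G\'erard \cite{G}, and the momentum modulo $2\pi$
to \cite{BGSS}. Long-wave test functions, concavity by reflection and its use for
strict subadditivity come from \cite{BGS}; see also \cite{CM}. Our
one-dimensional reflection is that of \cite{MM}. Slicing and mirroring in $y$
come from \cite{dLGS1,dLGS2,MM}, and a pigeonhole choice of the cut is made in
\cite{dLGS2}. Stretching a mirrored map, and the proof that $\la_s<\infty$, are
taken from \cite{MM}. The limit $e_\la(p)\to0$ as $\la\to0$ appears in
\cite{dLGS1} for $F(s)=1-s$. Finally, $F''(1)\ne3$ is the known nondegeneracy
condition of the one-dimensional transonic limit \cite{Ch,Be}.

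\medskip
{\bf Outline of the paper. } Section 2 contains the local estimate. In Section 3
we define the momentum and see how it behaves under cutting and slicing.
Sections 4 and 5 treat the line and the cylinder. Part (i) of
Theorem \ref{main} follows from Lemmas \ref{test}, \ref{lip}, \ref{line} and
Theorem \ref{compact}, and part (ii) from Lemmas \ref{lip} and \ref{cyl}.
Part (iii) is Proposition \ref{threshold}, and part (iv) is Theorem \ref{compact}.

\medskip
{\bf Notation. } We write $\langle z,z'\rangle={\rm Re}(z\overline{z'})$ and
$\|\cdot\|=\|\cdot\|_{L^2(\Om)}$. For $I\subset\R$, $E_\la^I(\psi)$ is the energy
of $\psi$ in $I\times\T$. For $k\in\Z$ we put $D_k=(k,k+1)\times\T$.

\section{Energy and function spaces}

By {\bf (A1)}, $V(s)=\frac12(s-1)^2+o((s-1)^2)$ as $s\to1$. With {\bf (A2)} this
gives
\begin{equation}\label{Vup}
V(r^2)\le C\big(|r-1|^2+|r-1|^{2p_0+2}\big)\qquad\mbox{for all }r\ge0 .
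\end{equation}
By {\bf (B2)}, the function $V(r^2)/(r-1)^2$ extends to a positive continuous
function on $[0,\infty)$, and the sublevel sets of $V$ are compact. Hence
\begin{equation}\label{Vlow}
(r-1)^2\le C_M\,V(r^2)\qquad\mbox{whenever }r\ge0\mbox{ and }V(r^2)\le M .
\end{equation}

By a {\it pair} $(\ph,w)$ we mean a real function $\ph\in H^1_{loc}(\R)$ with
$\ph'\in L^2(\R)$, together with $w\in H^1(\Om,\C)$. It {\it represents} the map
$\psi(x,y)=e^{i\ph(x)}+w(x,y)$. Since $\big||\psi|-1\big|\le|w|$, (\ref{Vup}) and
the Sobolev embedding show that $\psi\in\Ep$. The converse holds with a local
estimate.

\begin{Lemma}\label{decomp}
Let $\la\in(0,\infty]$, and let $\psi\in\Ep_\la$ satisfy $E_\la(\psi)\le M$.
Put $\e_k=E_\la^{(k-1,k+2)}(\psi)$, so that $\sum_{k\in\Z}\e_k=3E_\la(\psi)$.
Then $\psi$ is represented by a pair $(\ph,w)$ with $\ph(0)\in[0,2\pi]$ and
\begin{equation}\label{local}
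\|\ph'\|_{L^2(k,k+1)}^2+\|w\|_{H^1(D_k)}^2\le C\e_k\qquad\mbox{for all }k\in\Z,
\end{equation}
where $C$ depends only on $V$, $\la$ and $M$.
\end{Lemma}

\begin{pf}
Let $K_k=(k-1,k+1)\times\T$. Let $m_k$ be the mean of $\psi$ on $K_k$, and let
$\sigma_k$ be its energy in $K_k$. The Poincar\'e inequality gives
$$
\int_{K_k}|\psi-m_k|^2+V(|\psi|^2)\le C\sigma_k .
$$
So $\psi$ takes a value $z$ with $|z-m_k|^2+V(|z|^2)\le C\sigma_k\le CM$.
By (\ref{Vlow}) there is $\gamma_k\in\C$ with $|\gamma_k|=1$ and
$|z-\gamma_k|^2\le C\sigma_k$. It follows that
$\|\psi-\gamma_k\|_{L^2(K_k)}^2\le C\sigma_k$.
As $D_k=K_k\cap K_{k+1}$, we get $|\gamma_{k+1}-\gamma_k|^2\le C\e_k$.

Choose $\ph$ continuous, with $\ph(0)\in[0,2\pi]$ and $e^{i\ph(k)}=\gamma_k$, and
affine on each $[k,k+1]$ with $|\ph'|\le\frac\pi2|\gamma_{k+1}-\gamma_k|$.
On $D_k$, the function $w=\psi-e^{i\ph}$ satisfies
$|w|\le|\psi-\gamma_k|+|\ph'|$ and $|\nabla w|\le|\nabla\psi|+|\ph'|$.
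This proves (\ref{local}), and summing over $k$ shows that $(\ph,w)$ is a pair.
\end{pf}

If $\psi\in\Er$, then $w\in H^1(\R)$. Thus $\psi$ is continuous,
$|\psi|-1\in H^1(\R)$, and
\begin{equation}\label{sup}
\sup_\R\big||\psi|-1\big|\le C\,E_\infty(\psi)^{1/2}\qquad
\mbox{if }E_\infty(\psi)\le1 .
\end{equation}

\section{The momentum}

\subsection{Definition of the momentum}

For a pair $(\ph,w)$ representing $\psi$, let
$$
d[\ph,w]=\big\langle 2i(e^{i\ph})'+iw_x,\,w\big\rangle\in L^1(\Om),\qquad
q(\ph,w)=\int_\Om d[\ph,w].
$$
Expanding $\langle i\psi_x,\psi\rangle$ gives
$d[\ph,w]=\langle i\psi_x,\psi\rangle+\ph'-\partial_x\langle iw,e^{i\ph}\rangle$.
The function $\int_\T w\,dy$ belongs to $H^1(\R)$ and so tends to $0$ at
$\pm\infty$. Therefore
\begin{equation}\label{limit}
q(\ph,w)=\lim_{R\to\infty}\Big(\int_{(-R,R)\times\T}\langle i\psi_x,\psi\rangle
+\ph(R)-\ph(-R)\Big).
\end{equation}
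If two pairs represent the same map, then $e^{i\ph_1}-e^{i\ph_2}\in H^1(\R)$, so
$\ph_1-\ph_2$ has limits in $2\pi\Z$ at $\pm\infty$. By (\ref{limit}),
$$
Q(\psi)=q(\ph,w)\bmod2\pi
$$
is well defined on $\Ep$. This is the momentum of
\cite[Definitions 3.1 and 3.3]{MM}.

Let $\chi$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$.
Replacing $\ph$ by $\ph+2\pi j\chi$ with $j\in\Z$, and adjusting $w$ so that $\psi$
is unchanged, adds $2\pi j$ to $q$. Hence every real number in the class $Q(\psi)$
equals $q(\ph,w)$ for some pair representing $\psi$. Note also that
$Q(\overline\psi)=-Q(\psi)$.

If $\psi\in\Er$ has no zero, write $\psi=\rho e^{i\theta}$ with $\rho=|\psi|$.
Then $(\theta,(\rho-1)e^{i\theta})$ is a pair, and its density $d$ is
$(1-\rho^2)\theta'$. Thus
\begin{equation}\label{lift}
Q(\rho e^{i\theta})=\int_\R(1-\rho^2)\theta'\,dx\bmod2\pi .
\end{equation}

\subsection{Cutting and slicing}

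\begin{Lemma}\label{cut}
Let $\psi$, $(\ph,w)$ and $\e_k$ be as in Lemma \ref{decomp}, and let $k\in\Z$.
There are pairs $(\ph^\pm,w^\pm)$ representing maps $\psi^\pm\in\Ep_\la$, such that
$\ph^-$ is constant and $w^-=0$ for $x\ge k+1$, and
$$
E_\la(\psi^-)\le E_\la^{(-\infty,k)}(\psi)+C\e_k,\qquad
E_\la(\psi^+)\le E_\la^{(k+1,\infty)}(\psi)+C\e_k,
$$
$$
\Big|q(\ph^-,w^-)-\int_{\{x<k\}}d[\ph,w]\Big|+
\Big|q(\ph^+,w^+)-\int_{\{x>k\}}d[\ph,w]\Big|\le C\e_k .
$$
Here $C$ depends only on $V$, $\la$ and $M$.
\end{Lemma}

\begin{pf}
Let $\zeta(x)=\min(1,\max(0,x-k))$ and
$$
\ph^-(x)=\ph(\min(x,k)),\quad w^-=(1-\zeta)w,\qquad
\ph^+(x)=\ph(\max(x,k+1)),\quad w^+=\zeta w .
$$
Each new pair equals $(\ph,w)$ on one side of $D_k$ and has the form
$(\mbox{constant},0)$ on the other side. On $D_k$, the phases $\ph^\pm$ are
constant and $\|w^\pm\|^2_{H^1(D_k)}\le C\e_k\le CM$. By (\ref{Vup}) and the
Sobolev embedding, the energy of $\psi^\pm$ in $D_k$ is at most $C\e_k$.
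By (\ref{local}) and the Cauchy--Schwarz inequality, the $L^1(D_k)$ norms of
$d[\ph,w]$ and $d[\ph^\pm,w^\pm]$ are at most $C\e_k$.
\end{pf}

\begin{Lemma}\label{slice}
Let $(\ph,w)$ represent $\psi$, and let $\mu(y)=\int_\R d[\ph,w](x,y)\,dx$.
For almost every $y$, the slice $\psi(\cdot,y)$ belongs to $\Er$ and has momentum
$\mu(y)$ modulo $2\pi$. The function $\mu$ has mean $q(\ph,w)$ on $\T$, and
\begin{equation}\label{osc}
|\mu(y)-q(\ph,w)|\le\|\psi_x\|\,\|\psi_y\|\qquad\mbox{for almost every }y .
\end{equation}
\end{Lemma}

\begin{pf}
The first two assertions follow from Fubini's theorem. If $w\in C_c^\infty(\Om)$,
an integration by parts in $x$ gives
$$
\mu'(y)=2\int_\R\langle i\psi_x,\psi_y\rangle\,dx .
$$
Both $\mu$ and the right-hand side depend continuously on $w$, as maps from
$H^1(\Om)$ to $L^1(\T)$. So $\mu\in W^{1,1}(\T)$ and the formula holds for every
$w\in H^1(\Om)$. On a circle, the oscillation of $\mu$ is at most
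$\frac12\int_\T|\mu'|\le\|\psi_x\|\,\|\psi_y\|$.
\end{pf}

\section{Minimizing the energy at fixed momentum in $\Er$}

We compare $V$ with $V_0(s)=\frac{(1-s)^2}{2s}$. The reason is the inequality
\begin{equation}\label{amgm}
\rho^2\theta'^2+V_0(\rho^2)\ge\sqrt2\,|(1-\rho^2)\theta'|,
\end{equation}
which is an equality when $\theta'=\frac{1-\rho^2}{\sqrt2\,\rho^2}$.
As $s\to1$ we have $(V-V_0)(s)=o((s-1)^2)$. If $F$ is $C^2$ near $1$, then
\begin{equation}\label{cubic}
(V-V_0)(s)=\frac{3-F''(1)}6\,(s-1)^3+o(|s-1|^3).
\end{equation}

\begin{Lemma}\label{test}
Let $p\ne0$ and $\eta>0$. There is $\psi=\rho e^{i\theta}\in\Er$ with $\rho>0$,
with $\rho-1$ and $\theta'$ compactly supported, and such that
$$
\int_\R(1-\rho^2)\theta'\,dx=p,\qquad E_\infty(\psi)<\sqrt2|p|+\eta .
$$
If $F$ is $C^2$ near $1$ and $F''(1)\ne3$, one may take $\eta=0$.
\end{Lemma}

\begin{pf}
By conjugation we may assume $p>0$. Fix $g\in C_c^\infty(\R)$ with $0\le g\le1$ and
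$g\not\equiv0$. For $0<|\e|<\frac12$ define
$$
\rho^2=1+\e g(x/L),\qquad\theta'=\frac{1-\rho^2}{\sqrt2\,\rho^2},\qquad
\mbox{where}\quad\frac{L\e^2}{\sqrt2}\int_\R\frac{g^2}{1+\e g}=p .
$$
This choice of $L$ gives $\int(1-\rho^2)\theta'=p$, and $L\e^2$ has a positive
limit $L_0$ as $\e\to0$. Since $\int\rho'^2=O(\e^2/L)=O(\e^4)$, the equality case
of (\ref{amgm}) yields
$$
E_\infty(\psi)-\sqrt2p=O(\e^4)+L\int_\R(V-V_0)(1+\e g(t))\,dt .
$$
The right-hand side tends to $0$ with $\e$. Under the additional assumption it
equals $\e L_0\frac{3-F''(1)}6\int g^3+o(\e)$ by (\ref{cubic}), and this is negative
for small $\e$ of the appropriate sign.
\end{pf}

\begin{Lemma}\label{lip}
For every $\la\in(0,\infty]$, the function $e_\la$ is nonnegative, even,
$2\pi$-periodic and $\sqrt2$-Lipschitz, and $e_\la(p)\le e_\infty(p)\le\sqrt2|p|$.
\end{Lemma}

\begin{pf}
In view of the definitions and of Lemma \ref{test}, only the Lipschitz bound needs a
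proof. Let $\psi\in\Ep_\la$ have momentum $p$ modulo $2\pi$, and let $h\in\R$.
Apply Lemma \ref{cut} and let $k\to+\infty$. Then
$$
E_\la(\psi^-)\le E_\la(\psi)+o(1),\qquad
h_k:=q(\ph,w)+h-q(\ph^-,w^-)\to h .
$$
Take $\rho e^{i\theta}$ from Lemma \ref{test} with momentum $h_k$ and $\eta=1/k$
(take $1$ if $h_k=0$). After a translation and a phase shift, $\rho=1$ and
$\theta=0$ for $x\le k+1$. The pair
$\big(\ph^-+\theta,\ w^-+(\rho-1)e^{i(\ph^-+\theta)}\big)$ places the two maps side
by side, so their energies and their momenta add up. Hence
$e_\la(p+h)\le E_\la(\psi^-)+\sqrt2|h_k|+1/k$. Letting $k\to\infty$ and taking the
infimum over $\psi$ gives $e_\la(p+h)\le e_\la(p)+\sqrt2|h|$.
\end{pf}

\begin{Lemma}\label{line}
i) $e_\infty'(0^+)=\sqrt2$.

ii) $e_\infty$ is concave on $[0,2\pi]$.
\end{Lemma}

\begin{pf}
(i) Fix $\eta\in(0,1)$. Let $p\in(0,\pi]$, and let $\psi\in\Er$ have momentum $p$ and
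energy at most $2p$. If $p$ is small enough, (\ref{sup}) shows that
$\psi=\rho e^{i\theta}$ has no zero and that $V(\rho^2)\ge(1-\eta)V_0(\rho^2)$ on
$\R$. By (\ref{amgm}) and (\ref{lift}),
$$
E_\infty(\psi)\ge(1-\eta)\sqrt2\,\Big|\int_\R(1-\rho^2)\theta'\Big|
\ge(1-\eta)\sqrt2\,p .
$$
As $e_\infty(p)\le\sqrt2p<2p$, this proves (i).

\smallskip
(ii) Let $p\in(0,2\pi)$ and $|h|<\min(p,2\pi-p)$. Since $e_\infty$ is continuous, it
suffices to show that every $\psi\in\Er$ of momentum $p$ satisfies
\begin{equation}\label{mid}
e_\infty(p+h)+e_\infty(p-h)\le2E_\infty(\psi).
\end{equation}
If $\psi(x_0)=0$, multiply $\psi$ by $e^{\pm ih}$ on $(x_0,\infty)$. This changes
neither the energy nor $\langle i\psi',\psi\rangle$, and the new map is represented
with the phase $\ph\pm h\chi$. By (\ref{limit}) its momentum is $p\pm h$, and
(\ref{mid}) follows.

Otherwise $\psi=\rho e^{i\theta}$, and $P=\int_\R(1-\rho^2)\theta'$ is congruent to
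$p$, so $|P|>|h|$. By continuity there is $t\in\R$ with
$2\int_{-\infty}^t(1-\rho^2)\theta'=P+h$. Restrict $(\rho,\theta')$ to
$(-\infty,t)$, or to $(t,\infty)$, and extend it evenly about $t$. This defines two
maps in $\Er$, of momenta $P+h$ and $P-h$, whose energies add up to
$2E_\infty(\psi)$.
\end{pf}

\section{Minimizing the energy at fixed momentum in $\Ep$}

Let $0<\la<\infty$, and let $(\ph,w)$ represent $\psi$. Lemma \ref{slice} gives
\begin{equation}\label{fubini}
E_\la(\psi)\ge\int_\T e_\infty(\mu(y))\,dy+\la^2\|\psi_y\|^2,\qquad
|\mu-q(\ph,w)|\le\frac{E_\la(\psi)}{2\la}.
\end{equation}

\begin{Lemma}\label{cyl}
Let $0<\la<\infty$.

i) $e_\la'(0^+)=\sqrt2$.

ii) $e_\la$ is concave on $[0,2\pi]$.

iii) For each $p\in(0,2\pi)$, $e_\la(p)\to0$ as $\la\to0$.
\end{Lemma}

\begin{pf}
(i) Fix $\eta\in(0,1)$. If $q(\ph,w)=p>0$ and $E_\la(\psi)\le2p$, then
$|\mu|\le(1+1/\la)p$. For small $p$, (\ref{fubini}) and Lemma \ref{line} (i) give
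$$
E_\la(\psi)\ge(1-\eta)\sqrt2\int_\T|\mu|\ge(1-\eta)\sqrt2\,p .
$$
Since $e_\la(p)\le\sqrt2p$, (i) follows.

\smallskip
(ii) {\it Step 1. Folding an arc.} Given a pair $(\ph,w)$, put
$a(y)=E_\infty(\psi(\cdot,y))$ and $b(y)=\la^2\int_\R|\psi_y|^2dx$, so that
$E_\la(\psi)=\int_\T a+b$. For $t\in\T$ and $0<\ell\le\frac12$, define
$\tilde w\in H^1(\Om)$ by
$$
\tilde w(x,y)=w(x,t+2\ell|y|),\qquad|y|\le\tfrac12 .
$$
Using $(\ph,\tilde w)$ as a competitor, we find
\begin{equation}\label{fold}
e_\la\Big(\frac1\ell\int_t^{t+\ell}\mu\,dy\Big)\le
\frac1\ell\int_t^{t+\ell}(a+4\ell^2b)\,dy .
\end{equation}

{\it Step 2. A parabola below the graph.} Suppose that $e_\la$ is not concave. Then on
some $[\alpha,\beta]\subset[0,2\pi]$ it goes below its chord $A$. For small
$\kappa>0$, the continuous function $e_\la(s)-A(s)+\kappa(s-\alpha)(\beta-s)$ has a
negative minimum on $[\alpha,\beta]$, at an interior point $p$. So there are
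$c\in\R$ and $0<\de<\min(p,2\pi-p)$ such that
\begin{equation}\label{parab}
e_\la(p+h)\ge e_\la(p)+ch+\kappa h^2\qquad\mbox{for }|h|\le\de .
\end{equation}
We will show that $e_\la(p)=e_\infty(p)$. Since $e_\infty\ge e_\la$, (\ref{parab})
will then hold for $e_\infty$, contradicting Lemma \ref{line} (ii).

\smallskip
{\it Step 3. Sliding the arc.} Take a pair with $q(\ph,w)=p$ and
$E_\la(\psi)<e_\la(p)+\eta$, where $0<\eta\le\min(1,\kappa\de^2/4)$. Let
$$
m_\ell(t)=\frac1\ell\int_t^{t+\ell}(\mu-p)\,dy .
$$
Then $m_{1/2}(t+\frac12)=-m_{1/2}(t)$. If $|m_{1/2}(t)|=\de/2$ for some $t$, we
average (\ref{fold}) over the two half-circles ending at $t$ and use
(\ref{parab}). This gives $e_\la(p)+\kappa\de^2/4\le E_\la(\psi)$, which is false.
As $m_{1/2}$ is continuous and has a zero, $|m_{1/2}|<\de/2$ everywhere.

By (\ref{fubini}), $|\mu-p|\le B:=(e_\la(p)+1)/(2\la)$. Hence
$\ell|m_\ell|\le\frac\de4+B(\frac12-\ell)$. We can therefore fix $\ell<\frac12$,
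depending only on $\de$ and $B$, such that $|m_\ell|\le\de$ everywhere.
By (\ref{parab}), the left-hand side of (\ref{fold}) is then at least
$e_\la(p)+c\,m_\ell(t)$ for every $t$. Integrating over $t\in\T$ and using
$\int_\T m_\ell=0$, we obtain
$$
e_\la(p)\le E_\la(\psi)-(1-4\ell^2)\la^2\|\psi_y\|^2 .
$$
Thus $\|\psi_y\|^2\le C\eta$, with $C$ independent of $\eta$. Now let $\eta\to0$.
By (\ref{osc}), $\mu\to p$ uniformly, and (\ref{fubini}) gives
$e_\la(p)\ge e_\infty(p)$, as required.

\smallskip
(iii) Let $v(x)=e^{-2\pi ix/L}-1$ on $[0,L]$ and $v=0$ elsewhere. Then
$\int\langle iv',v\rangle=2\pi$. Let $g:\T\to[0,1]$ be Lipschitz with
$2\pi\int_\T g^2=p$. The map $\psi=1+g(y)v(x)$ has momentum $p$. Moreover
$|\psi|\le1$, with equality where $g\in\{0,1\}$ or $x\notin(0,L)$. Hence
$$
e_\la(p)\le\frac{4\pi^2}L+L\,\big|\{0<g<1\}\big|\max_{[0,1]}V
+2L\la^2\int_\T g'^2 .
$$
Choose $L$ large, then a trapezoidal $g$ for which $\{0<g<1\}$ has small measure,
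and finally $\la$ small.
\end{pf}

For every $\la\in(0,\infty]$, the function $e_\la$ is concave on $[0,2\pi]$ and
symmetric about $\pi$, and $e_\la'(0^+)>0$. It is therefore nondecreasing on
$[0,\pi]$ and positive on $(0,\pi]$.

\begin{Theorem}\label{compact}
Let $\la\in(0,\infty]$ and $p\in(0,\pi]$. If $e_\la(p)<\sqrt2p$, then the problem
$e_\la(p)$ is compact.
\end{Theorem}

\begin{pf}
Put $m=e_\la(p)>0$.

\smallskip
{\it Step 1. If $p_-+p_+=p\bmod2\pi$ and $e_\la(p_\pm)<m$, then
$e_\la(p_-)+e_\la(p_+)>m$.}

The concave function $e_\la(s)-ms/p$ vanishes at $0$ and at $p$, and has slope
$\sqrt2-m/p>0$ at $0$. So it is positive on $(0,p)$. Let
$s_\pm={\rm dist}(p_\pm,2\pi\Z)$. Then $s_-+s_+\ge p$, and $s_\pm<p$ by monotonicity.
Hence $s_\pm\in(0,p)$, and
$e_\la(p_-)+e_\la(p_+)>m(s_-+s_+)/p\ge m$.

\smallskip
{\it Step 2. Tightness.} Let $(\psi_n)$ be a minimizing sequence, and let $M$ bound
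its energies. Translate $\psi_n$ so that half of its energy lies in $\{x<0\}$.
We claim that
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{n\to\infty}E_\la^{\{|x|>R\}}(\psi_n)=0 .
\end{equation}
If not, there are $\eta>0$, a subsequence and integers $R_n\to\infty$ such that, say,
$E_\la^{(R_n,\infty)}(\psi_n)\ge\eta$; the left tail is treated in the same way.
Among $k=0,\dots,R_n-1$ there is an index $k_n$ for which the quantity $\e_{k_n}$
associated with $\psi_n$ is at most $3M/R_n$. Let $\psi_n^\pm$ be given by
Lemma \ref{cut} at $k_n$. Along a further subsequence,
$$
E_\la^{(-\infty,k_n)}(\psi_n)\to\beta\in[m/2,\,m-\eta],\qquad
Q(\psi_n^\pm)\to p_\pm\ \mbox{ in }\R/2\pi\Z .
$$
Lemma \ref{cut} and the continuity of $e_\la$ give $p_-+p_+=p\bmod2\pi$,
$e_\la(p_-)\le\beta$ and $e_\la(p_+)\le m-\beta$. This contradicts Step 1.

\smallskip
{\it Step 3. Convergence.} Represent $\psi_n$ by the pair $(\ph_n,w_n)$ of
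Lemma \ref{decomp}. The sequences $\ph_n(0)$, $\|\ph_n'\|_{L^2(\R)}$ and
$\|w_n\|_{H^1(\Om)}$ are bounded. Along a subsequence, there is a pair $(\ph,w)$
such that $\ph_n\to\ph$ locally uniformly,
$(e^{i\ph_n})'\rightharpoonup(e^{i\ph})'$ in $L^2(\R)$, and $w_n\to w$ weakly in
$H^1(\Om)$, strongly in $L^2_{loc}$ and almost everywhere.
The map $\psi=e^{i\ph}+w$ belongs to $\Ep_\la$.

By (\ref{local}) and (\ref{tight}), $w_n\to w$ strongly in $L^2(\Om)$. Thus
$q(\ph_n,w_n)$ is the scalar product of a weakly convergent sequence and a strongly
convergent one, and it tends to $q(\ph,w)$. So $Q(\psi)=p\bmod2\pi$, and
$E_\la(\psi)\ge m$.

Each term of the energy is lower semicontinuous along the sequence, by weak
convergence or by Fatou's lemma, and their sum tends to $m$. Hence $E_\la(\psi)=m$
and each term converges. This gives $\nabla\psi_n\to\nabla\psi$ in $L^2(\Om)$, and so
$\psi_n\to\psi$ in $H^1_{loc}$. As $V\ge0$, it also gives
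$V(|\psi_n|^2)\to V(|\psi|^2)$ in $L^1(\Om)$.
Finally, $|\psi_n|-|\psi|$ tends to $0$ almost everywhere and is bounded in modulus by
$|w_n|+|w|$. The latter converges in $L^r(\Om)$ for $2\le r<\infty$, by the Sobolev
embedding and interpolation. The generalized dominated convergence theorem completes
the proof of (\ref{conv}).
\end{pf}

\begin{Proposition}\label{threshold}
Part (iii) of Theorem \ref{main} holds with
$\la_s=\inf\{\la>0\mid e_\la(p)=e_\infty(p)\}$.
\end{Proposition}

\begin{pf}
For $0<\la<\la'<\infty$ we have
$e_\la(p)\le e_{\la'}(p)\le(\la'/\la)^2e_\la(p)$. So $\la\mapsto e_\la(p)$ is
nondecreasing and continuous. By Lemma \ref{cyl} (iii), $\la_s>0$.

Since $e_\infty$ is nonnegative and twice differentiable at $p$, there are $c\in\R$
and $K>0$ such that
\begin{equation}\label{below}
e_\infty(p+h)\ge e_\infty(p)+ch-Kh^2
\end{equation}
for all $h\in\R$. Let $(\ph,w)$ represent $\psi$, with $q(\ph,w)=p$. Insert
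(\ref{below}) with $h=\mu(y)-p$ into (\ref{fubini}). The linear term has mean zero,
and (\ref{osc}) gives
\begin{equation}\label{rigid}
E_\la(\psi)\ge e_\infty(p)+\big(\la^2-K\|\psi_x\|^2\big)\|\psi_y\|^2 .
\end{equation}
If $E_\la(\psi)<e_\infty(p)$, this forces $\la^2<K\|\psi_x\|^2<Ke_\infty(p)$.
Hence $\la_s<\infty$, and $e_\la(p)=e_\infty(p)$ exactly when $\la\ge\la_s$.

Minimizers exist for every $\la\in(0,\infty]$, by Theorem \ref{compact}. For
$\la\ge\la_s$, those of $e_\infty(p)$ are minimizers for $e_\la(p)$. For
$\la<\la_s$, a minimizer has energy less than $e_\infty(p)$, so it depends on $y$.
It also depends on $x$, because a map of finite energy that is independent of $x$ is
constant.

Finally, let $\la<\la'$ and let $\psi$ be a minimizer for $e_{\la'}(p)$.
If $\psi_y\not\equiv0$, then $e_\la(p)\le E_\la(\psi)<e_{\la'}(p)$. Taking
$\la=\la_s$ shows that $\psi_y\equiv0$ whenever $\la'>\la_s$. Taking $\la'\le\la_s$
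gives the strict monotonicity, since in the remaining case $\psi_y\equiv0$ we have
$e_{\la'}(p)=e_\infty(p)>e_\la(p)$.
\end{pf}

The proof of Theorem \ref{main} is complete. The example below is not used in it; it
shows that the last assertion of part (iii) cannot be extended to $\la=\la_s$.

\begin{Example}\label{example}
There are $F\in C^\infty([0,\infty))$ and $p\in(1,2)$ satisfying all the hypotheses
of Theorem \ref{main} (iii), such that $e_{\la_s}(p)$ has a minimizer that depends
on $y$.
\end{Example}

\begin{pf}
Choose $r\in(0,1)$ with $4\int_r^1\sqrt{V_0(t^2)}\,dt\ge\sqrt2\pi$, which is possible
because the integral diverges at $0$. Let $W\in C^\infty([0,\infty))$ be positive on
$[0,r^2]$ and equal to $V_0$ on $[r^2,\infty)$. This potential satisfies our
assumptions. Denote its minimal energies by $e^W_\la$.

Let $\psi\in\Er$ have momentum $s\in[0,\pi]$, and let $\rho=|\psi|$. If $\rho\ge r$ on
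$\R$, its energy is at least $\sqrt2s$, by (\ref{amgm}) and (\ref{lift}). Otherwise
$\rho$ crosses $[r,1)$ twice, and the energy is at least
$2\int|\rho'|\sqrt{W(\rho^2)}\ge\sqrt2\pi$. Hence $e^W_\infty(s)=\sqrt2s$ on
$[0,\pi]$.

By Lemma \ref{cyl} (iii), fix $\la_0>0$ with $e^W_{\la_0}(\pi)\le\frac12$. Let
$$
\de=\min\Big(\frac14,\frac{\la_0^2}9\Big),\qquad
V(s)=\big(1+\de\sin(s-1)\big)W(s),\qquad F=-V' .
$$
Then {\bf (A1)}, {\bf (A2)} and {\bf (B2)} hold, and $F''(1)=3-3\de\ne3$.
Since $(1-\de)W\le V\le(1+\de)W$, we have
$$
e_{\la_0}(s)\le\frac{1+\de}2,\qquad(1-\de)\sqrt2\,s\le e_\infty(s)<\sqrt2\,s
\qquad\mbox{for }s\in(0,\pi].
$$
In particular $e_{\la_0}<e_\infty$ on $[1,2]$.

On $[1,2]$, the right derivative of $e_\infty$ is nonincreasing, at most $\sqrt2$, and
at least $e_\infty(3)-e_\infty(2)\ge\sqrt2-3\sqrt2\de$. By Lebesgue's theorem on
monotone functions, there is $p\in(1,2)$ at which $e_\infty$ is twice differentiable
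and $|e_\infty''(p)|<5\de$. For this $p$ we have $\la_s>\la_0$, and (\ref{below})
holds with $K=3\de$ for all small $|h|$.

Let $\la_n\uparrow\la_s$ with $\la_n<\la_s$, and let $\psi_n$ be a minimizer for
$e_{\la_n}(p)$. As $E_{\la_s}(\psi_n)\le(\la_s/\la_n)^2e_\infty(p)$, the sequence
$(\psi_n)$ is minimizing for $e_{\la_s}(p)$. By Theorem \ref{compact}, we may assume
that it converges in the sense of (\ref{conv}) to a minimizer $\psi$.

Suppose that $\psi_y\equiv0$. Then $\|\partial_y\psi_n\|\to0$. By (\ref{osc}), the
derivation of (\ref{rigid}) for $\psi_n$ uses (\ref{below}) only for small $|h|$ when
$n$ is large, so it is valid with $K=3\de$. Since
$\|\partial_x\psi_n\|^2\le E_{\la_n}(\psi_n)<e_\infty(p)<3$, we get $\la_n^2<9\de$.
Thus $\la_s^2\le9\de\le\la_0^2$, a contradiction.
\end{pf}

\end{document}
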